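\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ov}{\overline}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\p}{\mathsf{p}}
\DeclareMathOperator{\Ran}{Ran}
\renewcommand\Im{\operatorname{Im}}
\renewcommand\Re{\operatorname{Re}}

\begin{document}

\title{On the inertia of finite rank Hankel operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hankel operators, finite rank, inertia, the Hermite--Hurwitz theorem, the Carleman operator}
\subjclass[2020]{47B35, 15A63}

\begin{abstract}
We give a one-page proof of Yafaev's formula for the numbers of positive and negative eigenvalues of a self-adjoint Hankel operator of finite rank. It uses only Taylor's formula and a count of dimensions. We also give a short proof of his theorem that adding the Carleman operator preserves the number of negative eigenvalues.
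\end{abstract}

\maketitle

\section{Introduction. Main results}

{\bf 1.1.}
The Hankel operator with kernel $h$ acts in $L^2(\R_+)$ by the formula
\begin{equation}\label{eq:H}
(Hf)(t)=\int_0^\infty h(t+s)f(s)\,ds .
\end{equation}
By Kronecker's theorem (see \cite[Chapter~1]{Pe}), it has finite rank exactly when
\begin{equation}\label{eq:h}
h(t)=\sum_{m=1}^M P_m(t)e^{-\alpha_m t},
\end{equation}
where the numbers $\alpha_m$ are distinct, $\Re\alpha_m>0$, and each $P_m$ is a non-zero polynomial. We write $K_m=\deg P_m$.

The operator $H$ is self-adjoint when $h$ is real, that is, when complex conjugation permutes the terms of \eqref{eq:h}. We then number the terms so that $\alpha_m$ and $P_m$ are real for $m\le M_0$, and
\[
\Im\alpha_m>0,\quad \alpha_{m+M_1}=\bar\alpha_m,\quad P_{m+M_1}(t)=\ov{P_m(t)}
\quad\text{for } M_0<m\le M_0+M_1 .
\]
Here $M=M_0+2M_1$, and $M_0$ or $M_1$ may be zero. For $m\le M_0$, let $\p_m$ be the non-zero constant $P_m^{(K_m)}$, and put
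\begin{equation}\label{eq:Nm}
\cN_\pm^{(m)}=
\begin{cases}
(K_m+1)/2 & \text{if $K_m$ is odd},\\
K_m/2+1 & \text{if $K_m$ is even and $\pm\p_m>0$},\\
K_m/2 & \text{if $K_m$ is even and $\pm\p_m<0$}.
\end{cases}
\end{equation}

Let $N_+(A)$ and $N_-(A)$ be the dimensions of the spectral subspaces of a self-adjoint operator $A$ for the intervals $(0,\infty)$ and $(-\infty,0)$. Our purpose is to give a simple proof of the following theorem of D.~R.~Yafaev \cite[Theorem~1.1]{Yf}.

\begin{theorem}\label{main}
For every self-adjoint Hankel operator $H$ with kernel \eqref{eq:h}, we have $N_\pm(H)=\cN_\pm$, where
\begin{equation}\label{eq:N}
\cN_\pm=\sum_{m=1}^{M_0}\cN_\pm^{(m)}+\sum_{m=M_0+1}^{M_0+M_1}(K_m+1).
\end{equation}
\end{theorem}

The counterpart of this result for matrices is the theorem of C.~Hermite \cite{He} and A.~Hurwitz \cite{Hu}. It identifies the signature of a real infinite Hankel matrix of finite rank with the Cauchy index of the associated rational function; see \cite[Chapter~XV, \S11]{Ga}.

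\medskip

{\bf 1.2.}
The second result of \cite{Yf} concerns the Carleman operator, which has kernel $t^{-1}$. This operator is bounded and non-negative, but not compact.

\begin{theorem}\label{carl}
If $H_0$ is the Carleman operator and $V$ is a self-adjoint Hankel operator of finite rank, then $N_-(H_0+V)=N_-(V)$.
\end{theorem}

Other non-negative operators $H_0$ were treated in \cite[subs.~3.4]{Yf} and \cite[Section~5]{Yqc}. We find $N_-(H_0+V)$ for all bounded $H_0$ whose kernel is the Laplace transform of a non-negative measure, atoms being allowed.

\medskip

{\bf 1.3.}
The proof of Theorem~\ref{main} rests on one observation. The numbers $\cN_+$ and $\cN_-$ add up to the rank of $H$, and the change $H\mapsto -H$ interchanges them. So \emph{the whole theorem follows from the single inequality $N_-(H)\le\cN_-$}. To obtain it, we list $\cN_-$ moments of $f$ whose vanishing makes $(Hf,f)$ visibly non-negative.

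Let us compare this with earlier arguments. The proof in \cite{Yf} passes to the sign-function of \cite{Ys}, which is a distribution, and then to a block diagonal matrix by constructing interpolating entire functions. The inertia of each block is found separately. Complex exponents are handled by singular values, and real ones by a determinant formula and a deformation to a skew diagonal matrix. The proof of the Hermite--Hurwitz theorem in \cite{Ga} also splits the form into blocks. It needs a lemma on the additivity of signatures and a similar deformation at each real pole. In the proof below no block has its inertia computed. Thus the additivity lemma, the deformation, the determinants and the construction of trial functions all disappear.

The separate ingredients are known. The value of the rank is Kronecker's; we prove it in a few lines. A rank count is used in \cite{Ga} for a pair of conjugate poles. Bounding an index of inertia by the codimension of a semidefinite subspace is a standard tool of indefinite linear algebra \cite{GLR}. For Hankel forms it is applied in \cite[Section~6]{Yqd}, where the reverse bound comes from trial functions. Our formula \eqref{eq:form} is an elementary case of the main identity of \cite{Yqd}. Our contribution is to apply the codimension bound to the whole operator and to let the rank supply both reverse bounds.

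For Theorem~\ref{carl}, we replace the construction and estimation of trial functions in \cite{Yf} by a duality argument. It is of the same kind as the range criterion for mutual singularity of non-negative operators \cite{An}.

\medskip

{\bf 1.4.}
Theorem~\ref{main} is proved in Section~2 and Theorem~\ref{carl} in Section~3. No result of the works discussed in subs.~1.3 is assumed there.

Scalar products are linear in the first argument, and $\R_+=(0,\infty)$. We put
\[
r=\sum_{m=1}^M(K_m+1)
\]
and denote by $\cE\subset L^2(\R_+)$ the span of the $r$ functions
\begin{equation}\label{eq:basis}
t^k e^{-\alpha_m t},\qquad 1\le m\le M,\quad 0\le k\le K_m .
\end{equation}
These functions are linearly independent, since their Laplace transforms are the distinct partial fractions $k!\,(z+\alpha_m)^{-k-1}$. Hence $\dim\cE=r$.

\section{Proof of Theorem~\ref{main}}

{\bf 2.1.}
We first find the rank. For $f\in L^2(\R_+)$ and $\Re\alpha>0$, introduce the moments
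\[
c_k(\alpha)=\frac1{k!}\int_0^\infty s^k e^{-\alpha s}f(s)\,ds,\qquad k=0,1,\dots
\]
Substituting Taylor's formula $P_m(t+s)=\sum_k P_m^{(k)}(t)s^k/k!$ into \eqref{eq:H}, we get
\begin{equation}\label{eq:Hf}
(Hf)(t)=\sum_{m=1}^M\sum_{k=0}^{K_m}c_k(\alpha_m)\,P_m^{(k)}(t)e^{-\alpha_m t}.
\end{equation}
As the functions \eqref{eq:basis} are independent, no non-trivial linear relation between the $r$ coefficients $c_k(\alpha_m)$ holds for all $f$. So the vector of these coefficients runs over all of $\mathbb{C}^r$. The functions $P_m^{(k)}(t)e^{-\alpha_m t}$ span $\cE$, because $\deg P_m^{(k)}=K_m-k$. Therefore $\Ran H=\cE$. Since $\cN_+^{(m)}+\cN_-^{(m)}=K_m+1$, it follows that
\begin{equation}\label{eq:rank}
N_+(H)+N_-(H)=r=\cN_++\cN_- .
\end{equation}

\medskip

{\bf 2.2.}
Next we show that $N_-(H)\le\cN_-$. Expand $P_m^{(k)}(t)$ in powers of $t$ and take the scalar product of \eqref{eq:Hf} with $f$. This gives
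\begin{equation}\label{eq:form}
(Hf,f)=\sum_{m=1}^M S_m,\qquad
S_m=\sum_{j+k\le K_m}P_m^{(j+k)}(0)\,c_k(\alpha_m)\,\ov{c_j(\bar\alpha_m)} .
\end{equation}
Impose on $f$ the following $\cN_-$ linear conditions:
\begin{equation}\label{eq:cond}
c_k(\alpha_m)=0\quad\text{for}\quad
\begin{cases}
0\le k<\cN_-^{(m)} & \text{if } \Im\alpha_m=0,\\
0\le k\le K_m & \text{if } \Im\alpha_m>0 .
\end{cases}
\end{equation}

If $\alpha_m$ is not real, then one of the points $\alpha_m$, $\bar\alpha_m$ lies in the upper half-plane. Every term of $S_m$ then contains a vanishing moment, and $S_m=0$.

If $\alpha_m$ is real, only the terms with $j\ge\cN_-^{(m)}$ and $k\ge\cN_-^{(m)}$ remain in $S_m$. Hence $S_m=0$ unless $2\cN_-^{(m)}\le K_m$. By \eqref{eq:Nm}, this inequality holds only if $K_m$ is even and $\p_m>0$. In that case just the term $j=k=K_m/2$ remains, so that
\[
S_m=\p_m\,|c_{K_m/2}(\alpha_m)|^2\ge0 .
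\]

Thus $(Hf,f)\ge0$ on the subspace defined by \eqref{eq:cond}. This subspace has codimension at most $\cN_-$ and meets the negative spectral subspace of $H$ only at zero. Consequently $N_-(H)\le\cN_-$.

\medskip

{\bf 2.3.}
Replacing $H$ by $-H$ changes the signs of all $\p_m$, and so interchanges $\cN_+$ and $\cN_-$. Hence also $N_+(H)\le\cN_+$. By \eqref{eq:rank}, neither of the two inequalities can be strict. Theorem~\ref{main} is proved. \qed

\section{Proof of Theorem~\ref{carl}}

{\bf 3.1.}
Let $\mu$ be a non-negative Borel measure on $\R_+$ such that
\[
h_0(t)=\int_{\R_+}e^{-t\lambda}\,d\mu(\lambda)<\infty\quad\text{for all } t>0,
\]
and suppose that the Hankel operator $H_0$ with kernel $h_0$ is bounded. Put $(Lf)(\lambda)=\int_0^\infty e^{-t\lambda}f(t)\,dt$. By Fubini's theorem,
\begin{equation}\label{eq:H0}
(H_0f_1,f_2)=(Lf_1,Lf_2)_{L^2(\mu)},\qquad f_1,f_2\in C_0^\infty(\R_+).
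\end{equation}
In particular, $H_0\ge0$. We prove the following more general statement.

\begin{theorem}\label{pert}
Let $V$ be a self-adjoint Hankel operator with kernel \eqref{eq:h}. Then
\[
N_-(H_0+V)=N_-(V)-d,
\]
where $d$ is the number of indices $m\le M_0$ with $K_m=0$ and $0<-\p_m\le\mu(\{\alpha_m\})$.
\end{theorem}

If $\mu$ has no atoms, then $d=0$. The choice $d\mu(\lambda)=d\lambda$ gives $h_0(t)=t^{-1}$ and hence Theorem~\ref{carl}. Measures with a bounded density give the operators of \cite[subs.~3.4]{Yf}.

\medskip

{\bf 3.2.}
Let $\Pi$ be the orthogonal projection of $L^2(\R_+)$ onto $\cE$. By subs.~2.1 we have $\Ran V=\cE$, and so $V=\Pi V\Pi$. Thus the form of $V$ depends only on $\Pi f$, while that of $H_0$ depends only on $Lf$. The next lemma allows us to approximate these two quantities independently.

\begin{lemma}\label{dense}
If $\mu(\{\alpha_m\})=0$ for all $m\le M_0$, then the vectors $Lf\oplus\Pi f$, where $f\in C_0^\infty(\R_+)$, are dense in $L^2(\mu)\oplus\cE$.
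\end{lemma}

\begin{proof}
Let $g\oplus u$ be orthogonal to all these vectors. By the Schwarz inequality,
\[
\int_{\R_+} e^{-t\lambda}|g(\lambda)|\,d\mu(\lambda)\le h_0(2t)^{1/2}\|g\|_{L^2(\mu)},\qquad t>0 .
\]
This bound justifies both the use of Fubini's theorem and the differentiation under the integral sign below. The orthogonality means that
\begin{equation}\label{eq:orth}
\int_{\R_+}e^{-t\lambda}g(\lambda)\,d\mu(\lambda)+u(t)=0,\qquad t>0 .
\end{equation}
Put $q(\lambda)=\prod_{m=1}^M(\lambda-\alpha_m)^{K_m+1}$. The operator $q(-d/dt)$ annihilates $\cE$. Applying it to \eqref{eq:orth}, we obtain
\[
\int_{\R_+}e^{-t\lambda}q(\lambda)g(\lambda)\,d\mu(\lambda)=0,\qquad t>0 .
\]
Taking $t=1,2,\dots$, we see that the finite complex measure $e^{-\lambda}q(\lambda)g(\lambda)\,d\mu(\lambda)$ annihilates all polynomials in $e^{-\lambda}$. By the Weierstrass approximation theorem, this measure is zero. Since $q\ne0$ almost everywhere with respect to $\mu$, we get $g=0$. Then $u=0$ by \eqref{eq:orth}.
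\end{proof}

\medskip

{\bf 3.3.}
We now prove Theorem~\ref{pert}. Suppose first that $\mu(\{\alpha_m\})=0$ for all $m\le M_0$, so that $d=0$. Put $N=N_-(V)$. Since $H_0\ge0$, we have $N_-(H_0+V)\le N$.

Let $u_1,\dots,u_N\in\cE$ be a basis of the negative spectral subspace of $V$. By Lemma~\ref{dense}, there are $f_{j,n}\in C_0^\infty(\R_+)$ such that $Lf_{j,n}\to0$ in $L^2(\mu)$ and $\Pi f_{j,n}\to u_j$ as $n\to\infty$. In view of \eqref{eq:H0},
\[
((H_0+V)f_{j,n},f_{k,n})\to(Vu_j,u_k),\qquad j,k=1,\dots,N .
\]
The limit matrix is negative definite, and hence so is the matrix on the left for large $n$. The functions $f_{1,n},\dots,f_{N,n}$ then span an $N$-dimensional subspace on which the form of $H_0+V$ is negative definite. Therefore $N_-(H_0+V)=N$.

In the general case, transfer the terms $\mu(\{\alpha_m\})e^{-\alpha_m t}$, $m\le M_0$, from the kernel of $H_0$ to the kernel of $V$. The sum $H_0+V$ does not change. So, by the case just treated, $N_-(H_0+V)=N_-(\widetilde V)$, where $\widetilde V$ has the polynomials $P_m+\mu(\{\alpha_m\})$ in place of $P_m$ for $m\le M_0$, and zero terms are omitted.

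It remains to compare $V$ and $\widetilde V$ by Theorem~\ref{main}. If $K_m\ge1$, the degree and the leading coefficient of $P_m$ are unchanged. If $K_m=0$, the term contributes $1$ to $N_-$ when its coefficient is negative, and $0$ otherwise. This contribution is lost exactly when $\p_m<0\le\p_m+\mu(\{\alpha_m\})$. Hence $N_-(\widetilde V)=N_-(V)-d$. \qed

\end{document}
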